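\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
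\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tU}{{\tilde U}}
\newcommand{\La}{\Lambda}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Realizing matrix factorizations by shifted Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce and Safronov \cite{JoSa} conjectured that a proper, oriented, spin Lagrangian in the derived critical locus of $\Phi:U\to\bA^1$ determines a matrix factorization of $\Phi$, so that $\MF(U,\Phi)$ should be a `Fukaya category'. For twisted conormal Lagrangians this object is given by an explicit formula.

We prove a converse: \emph{every} matrix factorization of $\Phi$ comes from a single proper twisted conormal Lagrangian, of virtual dimension $\dim U-2$, carrying a line bundle. No cones or direct summands are needed. In each smaller virtual dimension we find exactly which objects arise in this way, up to adding summands $\cG\op\cG[1]$: the only obstruction lies in the Grothendieck group. We also show that Lagrangians of this kind with a spin structure give only self-dual objects, and give the double of every self-dual object.
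\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $U$ be a smooth variety of dimension $n$ and $\Phi:U\to\bA^1$ a regular function. In the theory of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}, the derived critical locus $\Crit(\Phi)$ is $-1$-shifted symplectic. Joyce and Safronov \cite[Ex.~3.6, Th.~3.7]{JoSa} showed that a Lagrangian $\bL\to\Crit(\Phi)$ is locally described by a smooth morphism $\pi:V\to U$, an orthogonal bundle $E$ on $V$, and a section $s$ of $E$ whose square is a fixed multiple of $\pi^*\Phi$. Clifford multiplication by $s$ on the spinors of $E$ is then a matrix factorization. They conjectured \cite[Conj.~1.2]{JoSa} that if $\bL\to\Crit(\Phi)$ is proper, oriented and spin, with $\vdim\bL-n$ even, then there is an associated object $\mu_\bL$ of the matrix factorization category $\MF(U,\Phi)$. They proposed on this basis to regard $\MF(U,\Phi)$ as a `Fukaya category' of $\Crit(\Phi)$, in line with the programme of Kapustin and Rozansky~\cite{KaRo}.

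Later work has concentrated on passing from Lagrangians to invariants. Cao, Toda and Zhao \cite{CTZ} and Choa and Oh \cite{ChOh} proved K-theoretic forms of the conjecture, and Kuhn \cite{Kuhn} constructed a $\Z_2$-graded sheaf on $\bL$ when $U$ is a point. The companion conjecture for perverse sheaves \cite[Conj.~1.1]{JoSa} was proved by Khan, Kinjo, Park and Safronov; see \cite[\S 2]{DHKSV} for the statement.

This paper goes in the other direction. If $\MF(U,\Phi)$ is a Fukaya category, which of its objects are Lagrangians? In real symplectic geometry one must usually add cones and summands formally, and it is a special feature of cases such as surfaces \cite{HKK} that all the resulting objects are again geometric.

We work with \emph{conormal branes}, that is, proper twisted conormal Lagrangians with a line bundle (Definition \ref{brane}). For these the local spinor factorizations glue by a global formula, so none of our results depend on the conjecture. We prove three theorems.
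\begin{itemize}
\item Theorem \ref{thmA}: every object of $\MF(U,\Phi)$ comes from a conormal brane of virtual dimension $n-2$. This number is independent of the rank of the factorization, and cannot be lowered in general.
\item Theorem \ref{thmB}: for any $d\in\Z$, an object $\cF$ comes from a conormal brane of virtual dimension $2d-n$, after adding some $\cG\op\cG[1]$, if and only if its class in $K_0(\MF(U,\Phi))$ is a combination of classes of subvarieties of $\Phi^{-1}(0)$ of dimension at most~$d$.
\item Theorem \ref{thmC}: if the line bundle is required to be a spin structure, as in the conjecture, then the objects obtained are self-dual up to shift, and they include $\cF\op\cF$ for every such self-dual $\cF$. Thus general line bundles are needed in Theorem~\ref{thmA}.
\end{itemize}

It follows easily from Orlov's theorem \cite{Orlo} and resolution of singularities that conormal branes \emph{generate} $\MF(U,\Phi)$ under cones. For an isolated singularity, Dyckerhoff \cite{Dyck} showed that one Koszul factorization generates under cones and summands. The point of Theorem \ref{thmA} is that neither operation is needed, even in one fixed virtual dimension. A classical result in the same spirit is Schwarzenberger's theorem \cite{Schw} that a rank two bundle on a projective surface is the direct image of a line bundle on a double cover.

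To prove Theorem \ref{thmA} we regard a factorization $F^0\rightleftarrows F^1$ as a birational map $\bP(F^0)\dashrightarrow\bP(F^1)$. On any resolution of this map it becomes a factorization of rank one. This is a form of the splitting principle; a related graph construction is used in \cite{ChOh}. The virtual dimension then grows with the rank. To bring it back down we diagonalize the matrix by blowing up $U$, as in Hu and Li \cite{HuLi}, and choose as resolution a degeneration of projective space of the kind studied by Mustafin \cite{Must}. On it, Bott vanishing holds for the two tautological line bundles at once. For Theorem \ref{thmB} we lower the virtual dimension further using degree zero line bundles on an elliptic curve, by an argument modelled on Mukai's Fourier transform~\cite{Muka}.

We do not construct $\mu_\bL$ for general Lagrangians, and the necessary conditions in Theorems \ref{thmB} and \ref{thmC} are proved only for conormal branes. We do not know whether the summand $\cG\op\cG[1]$ in Theorem \ref{thmB} can be omitted.

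Section \ref{s2} gives background material, \S\ref{s3} states the main results, and \S\ref{s4} proves them.
\medskip

\noindent{\bf Conventions.} We work over an algebraically closed field $\K$ of characteristic zero. Classical schemes are quasi-projective. We fix a smooth connected $U$ of dimension $n$ and a nonconstant $\Phi:U\to\bA^1$, and write $U_0=\Phi^{-1}(0)$, which may be reducible or nonreduced.

\section{Background material}
\label{s2}

References for \S\ref{s21} are Orlov \cite{Orlo} and Efimov and Positselski \cite{EfPo}, for \S\ref{s22} are \cite{Cala,JoSa,PTVV,Park}, and for \S\ref{s23} are Fulton \cite{Fult} and Thomason \cite{Thom}.

\subsection{Matrix factorizations}
\label{s21}

\begin{dfn}
Let $V$ be smooth and $\Psi$ a regular function on $V$, possibly zero. A \emph{factorization} of $\Psi$ is $\cF=(F^0,F^1,A,B)$, where $A:F^0\to F^1$ and $B:F^1\to F^0$ are morphisms of coherent sheaves with $BA=\Psi$ and $AB=\Psi$. We write $\MF(V,\Psi)$ for the Verdier quotient of the homotopy category of factorizations by the totalizations of short exact sequences. It is triangulated, with $\cF[1]\cong(F^1,F^0,B,A)$, and each object is isomorphic to one with $F^0,F^1$ locally free. For these we define $\cF^\vee=((F^0)^\vee,(F^1)^\vee,B^t,A^t)$, another factorization of~$\Psi$.
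\end{dfn}

A projective morphism $\pi:V\to U$ with $V$ smooth gives an exact functor $R\pi_*:\MF(V,\pi^*\Phi)\to\MF(U,\Phi)$, computed by totalizing a \v Cech complex. It is compatible with composition and satisfies the projection formula. Writing $K_{V/U}=K_V\ot\pi^*K_U^{-1}$, Grothendieck duality says that
\begin{equation}
(R\pi_*\cF)^\vee\cong R\pi_*(\cF^\vee\ot K_{V/U})[\dim V-n].
\label{duality}
\end{equation}
Since a bounded exact complex of factorizations totalizes to zero, we have
\begin{equation}
R\pi_*\cF\cong\pi_*\cF\qquad\text{if $R^j\pi_*F^0=R^j\pi_*F^1=0$ for all $j>0$.}
\label{termwise}
\end{equation}

\begin{ex}
Let $W$ be a vector bundle on $V$, with sections $a\in H^0(W)$ and $b\in H^0(W^\vee)$ such that $\langle a,b\rangle=\Psi$. The \emph{Koszul factorization} $\{a,b\}$ is $\La^*W^\vee$, graded by parity, with the operator $\iota_a+b\wedge$. If we add to $W$ a bundle $W'$, with zero sections, then
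\begin{equation}
\{a\op0,b\op0\}\cong\textstyle\bigoplus_q\{a,b\}\ot\La^q(W')^\vee[q].
\label{addzero}
\end{equation}
The contraction isomorphism $\La^*W^\vee\ot\det W\to\La^*W$ identifies $\iota_a+b\wedge$ with $a\wedge{}+\iota_b$, so
\begin{equation}
\{a,b\}^\vee\cong\{a,b\}\ot\det W\,[\rank W].
\label{kosdual}
\end{equation}
\end{ex}

\subsection{Twisted conormal Lagrangians}
\label{s22}

A morphism $\boldsymbol g:\bZ\to U$ from a quasi-smooth derived scheme induces a Lagrangian correspondence
\begin{equation*}
\Crit(\Phi)\longleftarrow\bZ\times_U\Crit(\Phi)\longrightarrow\Crit(\boldsymbol g^*\Phi).
\end{equation*}
A nullhomotopy of $\boldsymbol g^*\Phi$ identifies the right hand side with $T^*[-1]\bZ$. Composing with the zero section gives the \emph{twisted conormal Lagrangian}
\begin{equation}
\bL=\bZ\times_{T^*[-1]\bZ}\bigl(\bZ\times_U\Crit(\Phi)\bigr)\longrightarrow\Crit(\Phi),
\label{conormal}
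\end{equation}
compare \cite{Cala,Park} and \cite[Rem.~3.4]{JoSa}. Since $-1$-shifted symplectic derived schemes have virtual dimension zero, $\vdim\bL=2\vdim\bZ-n$. The classical truncation of $\bL$ is closed in that of $\bZ$, so \eqref{conormal} is proper if $\boldsymbol g$ is.

\begin{dfn}
\label{brane}
Let $d\in\Z$. A \emph{conormal brane of type} $d$ is $\fb=(V,\pi,W,a,b,\cN)$, where $V$ is smooth and possibly disconnected, $\pi:V\to U$ is projective, $W$ is a vector bundle with $\dim V-\rank W=d$ on each component, $a\in H^0(W)$ and $b\in H^0(W^\vee)$ satisfy $\langle a,b\rangle=\pi^*\Phi$, and $\cN$ is a line bundle on~$V$.

The derived zero locus $\bZ$ of $a$ has structure sheaf $(\La^*W^\vee,\iota_a)$, in which $b$ is a nullhomotopy of $\pi^*\Phi$. So \eqref{conormal} defines a proper Lagrangian $\bL\to\Crit(\Phi)$ with
\begin{equation*}
\vdim\bL=2d-n.
\end{equation*}
The \emph{associated matrix factorization} is
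\begin{equation*}
\mu(\fb)=R\pi_*\bigl(\{a,b\}\ot\cN\bigr)\in\MF(U,\Phi).
\end{equation*}
We call $\fb$ \emph{spin} if $\cN^{\ot2}\cong K_{V/U}\ot\det W$. Write $\cB_d=\cB_d(U)$ for the class of objects isomorphic to $\mu(\fb)$ for some $\fb$ of type $d$, and $\cB_d^{\rm spin}\subseteq\cB_d$ for those where $\fb$ can be taken spin.
\end{dfn}

\begin{rem}
When $\pi$ is smooth, $\bL$ is the model of \cite[Ex.~3.6]{JoSa} with $E=W\op W^\vee$ and $s=(a,b)$, oriented by the maximal isotropic subbundle $W$. The spinor bundle of $E$ is $\La^*W^\vee\ot(\det W)^{1/2}$. So for spin $\fb$ the factorization $\{a,b\}\ot\cN$ is the spinor factorization twisted by $K_{V/U}^{1/2}$. This is the expected local form of $\mu_\bL$, as explained in \cite[\S 1]{ChOh}. A general $\cN$ plays the part of a spin${}^c$ structure.

Allowing nonsmooth $\pi$ gives no new local models. Locally we may embed $V$ in a smooth $U$-scheme as the zeros of a regular sequence $g_1,\ldots,g_m$. Extend $W,a,b$, and write $\Phi-\langle a,b\rangle=\sum_jg_jh_j$. Adding the trivial bundle with sections $g,h$ leaves $\bZ$ and the nullhomotopy unchanged up to equivalence, and replaces $\{a,b\}$ by the Koszul resolution of its direct image.
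\end{rem}

\subsection{Grothendieck groups}
\label{s23}

For a scheme $Y$, write $G_0(Y)$ for the Grothendieck group of coherent sheaves, and $F_dG_0(Y)$ for the subgroup generated by sheaves with support of dimension at most $d$, which is zero if $d<0$. This filtration is preserved by proper pushforward and by tensoring with line bundles. Sending a subvariety to its structure sheaf gives a surjection $A_d(Y)\to F_dG_0(Y)/F_{d-1}G_0(Y)$ from the Chow group, which is an isomorphism after tensoring with~$\Q$.

Orlov's theorem \cite{Orlo} identifies $\MF(U,\Phi)$ with $D^b{\rm coh}(U_0)/{\rm Perf}(U_0)$, with a sheaf $M$ on $U_0$ corresponding to $(M,0,0,0)$. Thus $K_0(\MF(U,\Phi))$ is the quotient of $G_0(U_0)$ by the classes of vector bundles.

\begin{dfn}
Write $F_dK_0\subseteq K_0(\MF(U,\Phi))$ for the image of $F_dG_0(U_0)$.
\end{dfn}

We will need the following criterion, due to Landsburg, following Heller. See Thomason \cite[Lem.~2.4]{Thom}.

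\begin{lem}
\label{heller}
Let $\cF,\cM$ be objects of an essentially small triangulated category with $[\cF]=[\cM]$ in $K_0$. Then there are objects $\cR,\cS,\cH$ and morphisms $\alpha,\alpha':\cR\to\cS$ with $\Cone(\alpha)\cong\cF\op\cH$ and $\Cone(\alpha')\cong\cM\op\cH$.
\end{lem}

\section{The main results}
\label{s3}

\subsection{Every matrix factorization comes from a Lagrangian}
\label{s31}

Our first theorem is proved in \S\ref{s42}--\S\ref{s44}.

\begin{thm}
\label{thmA}
Every object of $\MF(U,\Phi)$ lies in $\cB_d$ for all $d\geqslant n-1$. In particular, every matrix factorization of $\Phi$ is isomorphic to $\mu(\fb)$ for a conormal brane $\fb$ whose Lagrangian has virtual dimension $n-2$.
\end{thm}

Thus the cone of any morphism between conormal branes is again a conormal brane, of virtual dimension $n-2$. This may be viewed as an existence theorem for `Lagrangian surgery', with no transversality hypothesis. Applied to $(U\times U',\Phi'-\Phi)$, the theorem says that every functor $\MF(U,\Phi)\to\MF(U',\Phi')$ defined by a matrix factorization kernel comes from a Lagrangian correspondence with a line bundle.

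\subsection{Lagrangians of smaller virtual dimension}
\label{s32}

The next theorem is proved in \S\ref{s45}--\S\ref{s46}.

\begin{thm}
\label{thmB}
Let $d\in\Z$. Then $\cG\op\cG[1]\in\cB_d$ for all $\cG\in\MF(U,\Phi)$. For $\cF\in\MF(U,\Phi)$, the following are equivalent:
\begin{itemize}
\item[{\bf(i)}] $\cF\op\cG\op\cG[1]\in\cB_d$ for some $\cG\in\MF(U,\Phi)$.
\item[{\bf(ii)}] $[\cF]\in F_dK_0$.
\end{itemize}
\end{thm}

In particular, $[\cF]=0$ if and only if, for every $d$, the object $\cF$ is stably realized in virtual dimension $2d-n$.

\begin{ex}
Take $U=\bA^n$ and $\Phi=x_1x_2$. The difference of the generic ranks along the two components of $U_0$ is a homomorphism $G_0(U_0)\to\Z$. It vanishes on vector bundles, as $U_0$ is connected, and on $F_{n-2}G_0(U_0)$, but not on $\cO_{\{x_1=0\}}$. So the factorization $\{x_1,x_2\}$ is not in $\cB_{n-2}$, and the bound in Theorem \ref{thmA} is sharp.
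\end{ex}

\begin{ex}
Take $U=\bA^{2m}$ for $m\geqslant2$, and let $\Phi$ be homogeneous, defining a smooth hypersurface $X\subset\bP^{2m-1}$ with hyperplane class $h$. Pulling back along the scaling map $\bA^1\times U_0\to U_0$ and using homotopy invariance of $G_0$, we see that vector bundles on $U_0$ have classes in $\Z\cdot[\cO_{U_0}]$. Also $A_k(U_0)\cong A_{k-1}(X)/h\cdot A_k(X)$ for $k>0$. Hence $F_mK_0$ spans $K_0(\MF(U,\Phi))\ot\Q$ if and only if
\begin{equation}
A^i(X)\ot\Q=\Q\cdot h^i\qquad\text{for all $i$ with $2i<\dim X$.}
\label{hart}
\end{equation}
So by Theorem \ref{thmB}, every matrix factorization of $\Phi$ has a positive multiple stably realized by a conormal brane of virtual dimension \emph{zero} if and only if \eqref{hart} holds. This is the weak Lefschetz property for Chow groups about which Hartshorne \cite{Hart} asked. It holds for $m\leqslant3$ by the Grothendieck--Lefschetz theorem.
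\end{ex}

\subsection{Spin Lagrangians}
\label{s33}

Our last theorem, proved in \S\ref{s47}, concerns the spin Lagrangians of \cite[Conj.~1.2]{JoSa}.

\begin{thm}
\label{thmC}
Let $d\in\Z$ and $\cF\in\MF(U,\Phi)$.
\begin{itemize}
\item[{\bf(i)}] If $\cF\in\cB_d^{\rm spin}$ then $\cF^\vee\cong\cF[d-n]$.
\item[{\bf(ii)}] If $\cF\in\cB_{d+1}$, which is automatic for $d\geqslant n-2$, then $\cF\op\cF^\vee[d-n]\in\cB_d^{\rm spin}$.
\item[{\bf(iii)}] Suppose $d\geqslant n-2$ and the singular locus of $U_0$ is proper. Then $\cF\op\cF\in\cB_d^{\rm spin}$ if and only if $\cF^\vee\cong\cF[d-n]$.
\end{itemize}
\end{thm}

\begin{ex}
Let $U$ be the space of $3\times3$ matrices $A$, let $\Phi=\det A$, and let $\cF=(\cO^3,\cO^3,A,\adj A)$. The first structure maps of $\cF^\vee$ and $\cF^\vee[1]$ are $\adj A^t$ and $A^t$. As $U$ is affine, isomorphisms between these objects are homotopy equivalences. As all the structure maps vanish at $0$, they are given by matrices invertible at $0$.

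Comparing linear terms, $\cF\cong\cF^\vee$ would give $QA=0$ for all $A$, for some constant invertible $Q$, which is absurd. Similarly $\cF\cong\cF^\vee[1]$ would give $QA=A^tP$ for all $A$, with $P,Q$ constant and invertible. Then $P=Q$, so transposition would be an algebra automorphism, which is false. Thus $\cF$ comes from no spin conormal brane, of any virtual dimension.
\end{ex}

\section{Proofs of the main results}
\label{s4}

\subsection{Operations on conormal branes}
\label{s41}

Let $Y$ be a smooth connected projective variety, with projection $p:U\times Y\to U$, and give $U\times Y$ the function $p^*\Phi$. For line bundles $\cL_1,\ldots,\cL_N$ on $Y$ and $I\subseteq\{1,\ldots,N\}$, write $\cL_I=\bigotimes_{i\in I}\cL_i$. We often omit pullbacks from the notation.

\begin{lem}
\label{ops}
{\bf(a)} If $\cF\in\cB_d(U)$ and $\cL$ is a line bundle on $Y$, then $\cF\boxtimes\cL\in\cB_{d+\dim Y}(U\times Y)$.

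\noindent{\bf(b)} If $\cX\in\cB_d(U\times Y)$ then $\bigoplus_IRp_*(\cX\ot\cL_I)[\,|I|\,]\in\cB_{d-N}(U)$.

\noindent{\bf(c)} $\cB_d$ contains $0$, is closed under direct sums and shifts, and lies in $\cB_{d+1}$.
\end{lem}

\begin{proof}
For (a), replace $V,\cN$ by $V\times Y,\cN\boxtimes\cL$. For (b), replace $\pi$ by $p\circ\pi$, add $\bigoplus_i\cL_i^{-1}$ to $W$ with zero sections, and use \eqref{addzero} and the projection formula. In (c), the empty brane gives $0$ and disjoint unions give direct sums. Now apply (a) and then (b) with $Y=\bP^1$. Taking $\cL=\cO$ and $N=0$ shows that $\cB_d\subseteq\cB_{d+1}$. Taking $\cL=\cO(-1)$, $N=1$ and $\cL_1=\cO(1)$ shows that $\cF\in\cB_d$ implies $\cF[1]\in\cB_d$.
\end{proof}

\subsection{Beginning the proof of Theorem \ref{thmA}}
\label{s42}

By Lemma \ref{ops}(c) it is enough to treat $d=n-1$. Let $\cF=(F^0,F^1,A,B)$ with $F^0,F^1$ locally free. Since $\Phi\neq0$, the map $A$ is generically invertible, so $F^0,F^1$ have the same rank $r$. We may suppose $r\geqslant1$.

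By Hironaka's theorem there is a projective birational morphism $\rho:\tU\to U$, with $\tU$ smooth, such that the ideal $I_k$ of $k\times k$ minors of $\rho^*A$ is invertible for $k=1,\ldots,r$, and every irreducible component of the zero set of $\det\rho^*A$ is smooth. As $R\rho_*\cO_\tU=\cO_U$, equation \eqref{termwise} gives
\begin{equation}
R\rho_*\rho^*\cF\cong\cF.
\label{rho}
\end{equation}
Until the end of \S\ref{s44} we write $F^0,F^1,A,B$ for the pullbacks to~$\tU$.

\begin{lem}
\label{smith}
There are effective divisors $T_1\leqslant\cdots\leqslant T_r$ on $\tU$ such that locally, in suitable bases, $A={\rm diag}(t_1,\ldots,t_r)$, with $t_i$ an equation for~$T_i$.
\end{lem}

\begin{proof}
Over a local ring of $\tU$, the invertible ideal $I_1$ is generated by an entry $t_1$ of $A$. Row and column operations reduce $A$ to $(t_1)\op A'$, where $t_1$ divides all entries of $A'$. Then $I_k(A)=t_1I_{k-1}(A')$, so the ideals of minors of $A'$ are invertible, and we continue by induction. Since $I_k=(t_1\cdots t_k)$, the divisors $T_i$ are globally defined.
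\end{proof}

Refine $T_r\geqslant\cdots\geqslant T_1$ to a chain $T_r=D_0>D_1>\cdots>D_m=T_1$ containing every $T_i$, in which each $\Delta_j=D_{j-1}-D_j$ is a prime divisor, necessarily smooth. Regard $F^0$ as a subsheaf of $F^1$ using $A$, and put
\begin{equation*}
F_j=F^0+F^1(-D_j)\subseteq F^1,\qquad j=0,\ldots,m.
\end{equation*}
Then $F_0=F^0$ and $F_m=F^1(-T_1)$. In the local basis of $F^1$ from Lemma \ref{smith} we have $F_j=\bigoplus_i\cO(-\min(T_i,D_j))$, where the minimum is taken in our chain. So $F_j$ is locally free. Locally on $\tU$ we can therefore choose bases of all the $F_j$ at once, in which the inclusion $F_{j-1}\to F_j$ is
\begin{equation}
{\rm diag}(\underbrace{1,\ldots,1}_{k_j},z_j,\ldots,z_j),\qquad k_j=\#\{i:T_i\leqslant D_j\},
\label{elem}
\end{equation}
with $z_j$ an equation for $\Delta_j$. The property of this chain that we need is
\begin{equation}
r>k_1\geqslant k_2\geqslant\cdots\geqslant k_m\geqslant1.
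\label{mono}
\end{equation}

\subsection{A degeneration of projective space}
\label{s43}

For a smooth variety $X$ over $\tU$, write $T_{X/\tU}$ for the sheaf of vector fields on $X$ which annihilate functions on $\tU$. We do not assume $X\to\tU$ is smooth. If $T_{X/\tU}$ is locally free, put $\hat\Omega^q_X=\La^qT_{X/\tU}^\vee$.

\begin{dfn}
The blow-up $\beta:X'\to X$ along a smooth $C\subset X$ is \emph{vertical} if near each point of $C$ the morphism $X\to\tU$ is smooth, with relative \'etale coordinates $y_1,\ldots,y_e$, and $C=\{z=y_1=\cdots=y_c=0\}$, where $z$ is an equation for a smooth divisor in~$\tU$.
\end{dfn}

\begin{lem}
\label{vert}
If $\beta:X'\to X$ is a vertical blow-up and $T_{X/\tU}$ is locally free, then $T_{X'/\tU}$ is locally free, and $R\beta_*\hat\Omega^q_{X'}\cong\hat\Omega^q_X$ for all~$q$.
\end{lem}

\begin{proof}
Let $E$ be the exceptional divisor, and write $\partial_i=\partial/\partial y_i$. We claim that over a neighbourhood of a point of $C$, as sheaves of rational vector fields,
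\begin{equation}
T_{X'/\tU}=\textstyle\bigoplus_{i\leqslant c}\cO(-E)\,\partial_i\op\bigoplus_{i>c}\cO\,\partial_i.
\label{tangent}
\end{equation}
Complete $z$ to \'etale coordinates on $\tU$, and let $\xi=\sum_i\xi_i\partial_i$ with $\xi_i$ rational functions. The $y_i$ for $i>c$ are coordinates in every standard chart of $X'$, and $\xi(y_i)=\xi_i$. In the chart $y_i=zy_i'$ for $i\leqslant c$, we have $E=\{z=0\}$ and $\xi(y_i')=\xi_i/z$, which gives \eqref{tangent}. In the chart $z=y_1z'$ and $y_i=y_1y_i'$ for $1<i\leqslant c$, we have $E=\{y_1=0\}$ and
\begin{equation*}
\xi(y_1)=\xi_1,\qquad\xi(z')=-z'\xi_1/y_1,\qquad\xi(y_i')=(\xi_i-y_i'\xi_1)/y_1.
\end{equation*}
These are all regular exactly when $\xi_1,\ldots,\xi_c$ are regular and divisible by $y_1$. The other charts are the same, proving \eqref{tangent}.

Thus $T_{X'/\tU}$ is a locally free subsheaf of $\beta^*T_{X/\tU}$, and we get a global morphism $\beta^*\hat\Omega_X^q\to\hat\Omega^q_{X'}$. Locally on $X$ it is a direct sum of inclusions $\cO\to\cO(lE)$ with $0\leqslant l\leqslant c$. Since $C$ has codimension $c+1$, we have $R\beta_*\cO(lE)=\cO_X$ for these $l$. Hence $\hat\Omega^q_X\to R\beta_*\hat\Omega^q_{X'}$ is an isomorphism.
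\end{proof}

Let $P_j=\bP(F_j)$ be the bundle of rank one quotients of $F_j$, so that $P_0=\bP(F^0)$ and $P_m=\bP(F^1)$. Let $\Gamma_j\subset P_{j-1}\times_\tU P_j$ be the closure of the graph of the birational map induced by $F_{j-1}\to F_j$, and define
\begin{equation*}
V=\Gamma_1\times_{P_1}\Gamma_2\times_{P_2}\cdots\times_{P_{m-1}}\Gamma_m,
\end{equation*}
with $V=P_0$ if $m=0$.

\begin{prop}
\label{chain}
Each of the projections $V\to P_0$ and $V\to P_m$ is a composition of vertical blow-ups.
\end{prop}

\begin{proof}
The bases in \eqref{elem} give homogeneous coordinates $x_1,\ldots,x_r$ on each $P_j$, locally over $\tU$. Write $x_{\leqslant k}$ for the first $k$ of these and $x_{>k}$ for the rest. With $k=k_j$, the map $P_j\dashrightarrow P_{j-1}$ and its inverse are
\begin{equation}
[x_{\leqslant k}:x_{>k}]\mapsto[x_{\leqslant k}:z_jx_{>k}],\qquad[x_{\leqslant k}:x_{>k}]\mapsto[z_jx_{\leqslant k}:x_{>k}].
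\label{maps}
\end{equation}
The closure of the graph of a rational map is the blow-up of its base ideal. So $\Gamma_j$ is the blow-up of $P_j$ along $C_j$, and also of $P_{j-1}$ along $C'_j$, where
\begin{equation*}
C_j=\{z_j=0,\;x_{\leqslant k_j}=0\}\subset P_j,\qquad C'_j=\{z_j=0,\;x_{>k_j}=0\}\subset P_{j-1}.
\end{equation*}
Both of these blow-ups are vertical.

Put $V_j=\Gamma_1\times_{P_1}\cdots\times_{P_{j-1}}\Gamma_j$. We claim that $V_j\to P_j$ is an isomorphism over the open set $O_j=\{x_{\leqslant k_j}\neq0\}$. Indeed $O_j$ is disjoint from $C_j$, so $\Gamma_j\to P_j$ is an isomorphism over $O_j$. If $j>1$, the first map in \eqref{maps} takes $O_j$ into $\{x_{\leqslant k_j}\neq0\}\subset P_{j-1}$, which lies in $O_{j-1}$ by \eqref{mono}. The claim follows by induction.

On $C'_{j+1}$ we have $x_{>k_{j+1}}=0$, so $x_{\leqslant k_{j+1}}\neq0$, and $C'_{j+1}\subset O_j$ by \eqref{mono}. Thus $V_j\to P_j$ is an isomorphism over a neighbourhood of $C'_{j+1}$. Therefore $V_{j+1}=V_j\times_{P_j}\Gamma_{j+1}\to V_j$ is a vertical blow-up. This proves the statement for $V\to P_0$.

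For the other projection, put $V^j=\Gamma_{j+1}\times_{P_{j+1}}\cdots\times_{P_{m-1}}\Gamma_m$ and $O^j=\{x_{>k_{j+1}}\neq0\}\subset P_j$, for $j<m$. Then $O^j$ is disjoint from $C'_{j+1}$, and for $j<m-1$ the second map in \eqref{maps} takes $O^j$ into $O^{j+1}$, by \eqref{mono}. So by descending induction $V^j\to P_j$ is an isomorphism over $O^j$. Also $C_j\subset O^j$ for $0<j<m$, by \eqref{mono}. Hence each $V^{j-1}\to V^j$ is a vertical blow-up, as is $V^{m-1}=\Gamma_m\to P_m$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmA}}
\label{s44}

By Proposition \ref{chain} and Lemma \ref{vert}, $V$ is a smooth connected variety of dimension $n+r-1$, and $T_{V/\tU}$ is locally free of rank $r-1$. Write $\varpi:V\to\tU$ and $p_i:V\to\bP(F^i)$ for the projections. Let $\cN_i=p_i^*\cO(1)$ for $i=0,1$, with the tautological surjections $\varpi^*F^i\to\cN_i$.

The bundle $\hat\Omega^q_V$ depends only on $V\to\tU$. So we may apply Lemma \ref{vert} along either sequence of blow-ups, giving $Rp_{i*}\hat\Omega^q_V\cong\Omega^q_{\bP(F^i)/\tU}$ for both $i=0$ and $i=1$. By Bott's formula $H^*(\bP^{r-1},\Omega^q(1))=0$ for $q>0$. Hence
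\begin{equation}
R\varpi_*(\cN_i\ot\hat\Omega^q_V)\cong\begin{cases}F^i,&q=0,\\0,&q>0,\end{cases}\qquad\text{for $i=0,1$,}
\label{bott}
\end{equation}
where for $q=0$ the isomorphism is induced by $\varpi^*F^i\to\cN_i$.

Over the dense open set $\{\Phi\neq0\}$, the variety $V$ is the graph of the isomorphism $\bP(F^0)\cong\bP(F^1)$ induced by $A$, or equally by $B=\Phi A^{-1}$. So the composition of $A$ with $\varpi^*F^1\to\cN_1$ vanishes on the kernel of $\varpi^*F^0\to\cN_0$ over this open set. It then vanishes on this kernel everywhere, since $\cN_1$ is torsion free. The same holds for $B$. Thus $A,B$ descend to morphisms
\begin{equation*}
b:\cN_0\longrightarrow\cN_1,\qquad a:\cN_1\longrightarrow\cN_0,\qquad\text{with $ab=\Phi$.}
\end{equation*}
Regard $a,b$ as sections of $W_0=\cN_0\ot\cN_1^{-1}$ and its dual. Then $\{a,b\}\ot\cN_0=(\cN_0,\cN_1,b,a)$. Define
\begin{equation*}
\fb=\bigl(V,\;\rho\circ\varpi,\;W_0\op T_{V/\tU},\;a\op0,\;b\op0,\;\cN_0\bigr).
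\end{equation*}
This is a conormal brane of type $(n+r-1)-r=n-1$. By \eqref{addzero},
\begin{equation*}
\{a\op0,b\op0\}\ot\cN_0\cong\textstyle\bigoplus_q(\cN_0,\cN_1,b,a)\ot\hat\Omega^q_V[q].
\end{equation*}
By \eqref{termwise} and \eqref{bott}, $R\varpi_*$ sends the summands with $q>0$ to zero, and the summand with $q=0$ to $(F^0,F^1,A,B)=\rho^*\cF$. So $\mu(\fb)\cong\cF$ by \eqref{rho}. This proves Theorem~\ref{thmA}.

\subsection{The K-theory classes of conormal branes}
\label{s45}

\begin{prop}
\label{classes}
For all $d\in\Z$ we have $\{[\cM]:\cM\in\cB_d\}=F_dK_0$.
\end{prop}

\begin{proof}
Let $\fb$ have type $d$. To show $[\mu(\fb)]\in F_dK_0$ we may suppose $V$ is connected. Write $w=\rank W$ and $Z=a^{-1}(0)$, so that $\pi$ maps $Z$ to $U_0$. Let $J_i\subseteq\La^iW^\vee$ be the cycles and $H_i$ the homology of the Koszul complex $(\La^*W^\vee,\iota_a)$. The $H_i$ are coherent sheaves on~$Z$.

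The subsheaves $\cK_i=J_i\op\bigoplus_{j>i}\La^jW^\vee$ are preserved by $\iota_a$ and $b\wedge$, so they form a finite filtration of $\{a,b\}=\cK_0$. The quotient $\cK_i/\cK_{i+1}=J_i\op(\La^{i+1}W^\vee/J_{i+1})$ has the subfactorization $\iota_a(\La^{i+1}W^\vee)\op(\La^{i+1}W^\vee/J_{i+1})$. This is contractible, since one of its structure maps is an isomorphism, and the quotient by it is $(H_i,0,0,0)[i]$. Therefore $[\mu(\fb)]$ is the image of
\begin{equation*}
\pi_*(\cN\ot\kappa)\in G_0(U_0),\qquad\text{where }\kappa=\textstyle\sum_i(-1)^i[H_i]\in G_0(Z).
\end{equation*}

By deformation to the normal cone, $\kappa=0^![\cO_C]$. Here $C\subseteq W|_Z$ is the normal cone of $Z$ in $V$, of dimension $d+w$, and $0^!$ is inverse to the pullback isomorphism $G_0(Z)\to G_0(W|_Z)$. Pullback $A_k(Z)\to A_{k+w}(W|_Z)$ is surjective for all $k\in\Z$ \cite[Prop.~1.9]{Fult}. So by \S\ref{s23} and induction on $k$, pullback $F_kG_0(Z)\to F_{k+w}G_0(W|_Z)$ is surjective. Hence $\kappa\in F_dG_0(Z)$, and $[\mu(\fb)]\in F_dK_0$.

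Conversely, the left hand side of the proposition is a subgroup by Lemma \ref{ops}(c). Let $Y\subseteq U_0$ be an integral closed subscheme of dimension $e\leqslant d$, and $\pi:V\to Y$ a projective resolution. Then $(V,\pi,0,0,0,\cO_V)$ is a conormal brane of type $e$. Its factorization lies in $\cB_e\subseteq\cB_d$, and has class $[\cO_Y]$ modulo $F_{e-1}K_0$. By induction on $e$, the subgroup contains~$F_dK_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\label{s46}

As $[\cG\op\cG[1]]=0$, Proposition \ref{classes} shows that (i) implies (ii). If $d\geqslant n-1$ the remaining statements follow from Theorem \ref{thmA}, so suppose $N=n-d\geqslant2$.

Let $Y$ be an elliptic curve. Since ${\rm Pic}^0(Y)$ is infinite, we can choose degree zero line bundles $\cL_1,\ldots,\cL_N$ on $Y$, one at a time, so that the $2^N$ line bundles $\cL_I$ are pairwise nonisomorphic. Then
\begin{equation}
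H^*(Y,\cL_I^{-1}\ot\cL_J)=0\qquad\text{for $I\neq J$.}
\label{orth}
\end{equation}
Define exact functors $\Theta_I=Rp_*(-\ot\cL_I):\MF(U\times Y,p^*\Phi)\to\MF(U,\Phi)$. Theorem \ref{thmA} for $U\times Y$ says that every object of the source lies in $\cB_n(U\times Y)$. So by Lemma \ref{ops}(b),
\begin{equation}
\textstyle\bigoplus_I\Theta_I(\cX)[\,|I|\,]\in\cB_d\qquad\text{for all $\cX\in\MF(U\times Y,p^*\Phi)$.}
\label{cube}
\end{equation}
Taking $\cX=\cG\boxtimes\cO_Y$ and using \eqref{orth} gives $\cG\op\cG[1]\in\cB_d$, the first assertion of the theorem.

The next lemma allows us to prescribe the $\Theta_I(\cX)$ separately. Fix distinct points $y,y'\in Y$, with skyscraper sheaves $\cO_y,\cO_{y'}$.

\begin{lem}
\label{interp}
There is a coherent sheaf $P$ on $Y$ with $\dim H^0(P\ot\cL_I)=1$ and $H^1(P\ot\cL_I)=0$ for all $I$, and morphisms $\psi,\psi':P\to\cO_y$, with the following property. The map $H^0(P\ot\cL_I)\to H^0(\cO_y\ot\cL_I)$ induced by $\psi$ is nonzero exactly when $I=\emptyset$, and that induced by $\psi'$ is nonzero exactly when $I\neq\emptyset$.
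\end{lem}

\begin{proof}
Define $P$ by an extension
\begin{equation*}
0\longrightarrow\textstyle\bigoplus_J\cL_J^{-1}\longrightarrow P\longrightarrow\cO_{y'}\longrightarrow0
\end{equation*}
whose component in each ${\rm Ext}^1(\cO_{y'},\cL_J^{-1})\cong\K$ is nonzero. Tensor with $\cL_I$. By \eqref{orth} only the summand $J=I$ on the left has cohomology. The connecting map $H^0(\cO_{y'})\to H^1(\cO_Y)$ is that of the nonsplit extension $0\to\cO_Y\to\cO_Y(y')\to\cO_{y'}\to0$, so it is an isomorphism. Hence $H^1(P\ot\cL_I)=0$, and $H^0(P\ot\cL_I)$ is spanned by the inclusion $\cL_I^{-1}\to P$. Since $y\neq y'$, the fibre $P|_y$ is $\bigoplus_J\cL_J^{-1}|_y$. Let $\psi$ be a linear form on $P|_y$ which is nonzero exactly on the summand $J=\emptyset$, and $\psi'$ one which is nonzero exactly on the other summands.
\end{proof}

Now suppose $[\cF]\in F_dK_0$. By Proposition \ref{classes} there is $\cM\in\cB_d$ with $[\cM]=[\cF]$. Choose $\cR,\cS,\cH,\alpha,\alpha'$ as in Lemma \ref{heller}, and set
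\begin{equation*}
\cX=\Cone\bigl(\alpha\boxtimes\psi+\alpha'\boxtimes\psi':\cR\boxtimes P\longrightarrow\cS\boxtimes\cO_y\bigr).
\end{equation*}
By Lemma \ref{interp} and \eqref{termwise}, we have $\Theta_I(\cR\boxtimes P)\cong\cR$ and $\Theta_I(\cS\boxtimes\cO_y)\cong\cS$. The induced morphism $\cR\to\cS$ is a nonzero scalar multiple of $\alpha$ if $I=\emptyset$, and of $\alpha'$ otherwise. Thus
\begin{equation*}
\Theta_\emptyset(\cX)\cong\cF\op\cH,\qquad\Theta_I(\cX)\cong\cM\op\cH\quad\text{for $I\neq\emptyset$.}
\end{equation*}
Put $s=2^{N-1}$. There are $s-1$ nonempty $I$ with $|I|$ even, and $s$ with $|I|$ odd. So \eqref{cube} gives
\begin{equation*}
\cF\op\cH\op(\cM\op\cH)^{\op(s-1)}\op(\cM\op\cH)^{\op s}[1]\in\cB_d.
\end{equation*}
Adding $\cM\in\cB_d$, we get $\cF\op\cG\op\cG[1]\in\cB_d$ with $\cG=(\cM\op\cH)^{\op s}$. So (ii) implies (i), and Theorem \ref{thmB} is proved.

\subsection{Proof of Theorem \ref{thmC}}
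\label{s47}

For a conormal brane $\fb$ of type $e$, let $\fb^\dagger$ be obtained by replacing $\cN$ with $\cN^\dagger=\cN^{-1}\ot K_{V/U}\ot\det W$. Since $\dim V+\rank W\equiv e\bmod2$, equations \eqref{duality} and \eqref{kosdual} give
\begin{equation}
\mu(\fb)^\vee\cong\mu(\fb^\dagger)[e-n].
\label{dagger}
\end{equation}
If $\fb$ is spin then $\cN^\dagger\cong\cN$, which proves (i).

For (ii), let $\cF\cong\mu(\fb)$ with $\fb$ of type $d+1$. By Theorem \ref{thmA} such $\fb$ exists whenever $d\geqslant n-2$. Form $\fb'$ by adding the line bundle $\cN\ot(\cN^\dagger)^{-1}$ to $W$, with zero sections, and keeping $\cN$. Then $\fb'$ has type $d$, and it is spin, since
\begin{equation*}
K_{V/U}\ot\det W\ot\cN\ot(\cN^\dagger)^{-1}\cong\cN^{\ot2}.
\end{equation*}
By \eqref{addzero} and \eqref{dagger}, $\mu(\fb')\cong\mu(\fb)\op\mu(\fb^\dagger)[1]\cong\cF\op\cF^\vee[d-n]$, as required.

In (iii), the `if' part follows from (ii). Conversely, if $\cF\op\cF\in\cB_d^{\rm spin}$ then $(\cF^\vee)^{\op2}\cong\cF[d-n]^{\op2}$ by (i). As the singular locus of $U_0$ is proper, morphism spaces in $\MF(U,\Phi)$ are finite-dimensional. So the Krull--Schmidt theorem holds in its idempotent completion, and $\cF^\vee\cong\cF[d-n]$. This proves Theorem~\ref{thmC}.

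\begin{thebibliography}{99}

\bibitem{Cala} D. Calaque, \emph{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. 28 (2019), 67--90.

\bibitem{CTZ} Y. Cao, Y. Toda and G. Zhao, \emph{K-theoretic pullbacks for Lagrangians on derived critical loci}, arXiv:2503.06025.

\bibitem{ChOh} D. Choa and J. Oh, \emph{Lagrangian classes in K-theory}, arXiv:2603.20660.

\bibitem{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem{Dyck} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem{EfPo} A.I. Efimov and L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015), 1159--1292.

\bibitem{Fult} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

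\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem{Hart} R. Hartshorne, \emph{Equivalence relations on algebraic cycles and subvarieties of small codimension}, Proc. Sympos. Pure Math. 29, A.M.S., 1975, 129--164.

\bibitem{HuLi} Y. Hu and J. Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. 18 (2011), 677--690.

\bibitem{JoSa} D. Joyce and P. Safronov, \emph{A Lagrangian Neighbourhood Theorem for shifted symplectic derived schemes}, Ann. Fac. Sci. Toulouse Math. 28 (2019), 831--908.

\bibitem{KaRo} A. Kapustin and L. Rozansky, \emph{Three-dimensional topological field theory and symplectic algebraic geometry II}, Commun. Number Theory Phys. 4 (2010), 463--549.

\bibitem{Kuhn} N. Kuhn, \emph{Spin structures on perfect complexes}, preprint, 2024.

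\bibitem{Muka} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{Must} G.A. Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sb. 34 (1978), 187--214.

\bibitem{Orlo} D. Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. 353 (2012), 95--108.

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013), 271--328.

\bibitem{Park} H. Park, \emph{Shifted symplectic pushforwards}, preprint, 2024.

\bibitem{Schw} R.L.E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. 11 (1961), 623--640.

\bibitem{Thom} R.W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\end{thebibliography}

\end{document}
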